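\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcy}{\mathcal{Y}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcw}{\mathcal{W}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TOP}{\overset{P}\to}
\newcommand{\TOD}{\overset{d}\to}
\newcommand{\tes}{\hat\theta_n}

\title{Local Asymptotic Mixed Normality and Efficient Estimation for Nonsynchronously Observed L\'evy Driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

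\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We determine the optimal accuracy for estimating the drift and scale parameters of a multidimensional stochastic differential equation whose coordinates are observed at different times.
The driving L\'evy process is locally $\beta$-stable with $1\le\beta<2$, and the coefficients may depend on the state.
The observation times may follow any stationary ergodic point process whose counts have all moments, including Poisson processes.
For about $n$ observations with spacing of order $h_n\to0$, we prove that the exact likelihood is locally asymptotically mixed normal on a fixed horizon.
In the ergodic case it is locally asymptotically normal, however slowly $h_n$ decreases.
The optimal rates are $\sqrt n$ for the scale and $\sqrt n h_n^{1-1/\beta}$ for the drift.
Both exceed the rate $\sqrt{nh_n}$ of Gaussian quasi-likelihood estimation.
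Under a condition on the step size, a blockwise stable quasi-likelihood estimator attains the efficiency bound.

\section{Introduction}

On a probability space $(\Omega,\mcf,P)$, consider the solution $X=(X^1,\dots,X^d)^\top$ of
\begin{equation}\label{sde}
dX_t=A(X_t,\alpha)dt+C(X_{t-},\gamma)dJ_t,\qquad X_0=x_0,
\end{equation}
where $J$ is a $d$-dimensional pure-jump L\'evy process and $x_0$ is known.
The parameter $\theta=(\alpha,\gamma)$ ranges over a product $\Theta=\Theta_\alpha\times\Theta_\gamma\subset\R^{p_\alpha}\times\R^{p_\gamma}$ of bounded convex open sets.
Each coordinate of $X$ is recorded at its own random times in $[0,T_n]$, where $T_n=nh_n$ and the typical spacing is of order $h_n\to0$.
We ask how accurately $\theta$ can be estimated from such data, and by which estimator.

For continuous processes this question has a developed theory.
Hayashi and Yoshida~\cite{HY} estimated the quadratic covariation from nonsynchronous data, and Ogihara and Yoshida~\cite{OY} introduced a Gaussian quasi-likelihood for parametric diffusions.
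Ogihara proved its efficiency in dimension two, through local asymptotic mixed normality (LAMN) on a fixed horizon~\cite{O15} and through local asymptotic normality (LAN) on an expanding horizon with nonrandom coefficients~\cite{O23}.
For pure-jump processes, efficiency has been studied under synchronous sampling.
L\'evy processes are treated by A\"it-Sahalia and Jacod~\cite{AJ} and by Ivanenko, Kulik and Masuda~\cite{IKM}.
Scalar equations are treated by Cl\'ement and Gloter~\cite{CG}, Cl\'ement, Gloter and Nguyen~\cite{CGN}, Cl\'ement~\cite{Cl}, and Brouste, Denis and Ng\^o~\cite{BDN}.
Masuda~\cite{M19} showed that a stable quasi-likelihood gives much faster rates than the Gaussian one.
With both jumps and nonsynchronous sampling, Bibinger and Vetter~\cite{BV} studied the Hayashi--Yoshida estimator.
The closest work is that of Ogihara and Uehara~\cite{OU}.
For $d=2$ and constant coefficients, they proved that Gaussian quasi-likelihood estimators are asymptotically normal at the rate $\sqrt{T_n}$.
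They require $T_n\to\infty$ and $nh_n^2\to0$, their sampling assumptions exclude Poisson processes, and they make no claim of efficiency.
We know of no earlier LAN or LAMN theorem for a nonsynchronously observed model of the form \eqref{sde}.

In this paper we prove such a theorem for locally stable noise, in every dimension and with state-dependent coefficients (Theorem~\ref{lamn}).
We also construct an efficient estimator (Theorem~\ref{eff}).
The sampling scheme needs no mixing rate and no bound on its shortest or longest intervals.
The information matrix depends on the scheme, but its null space does not.
Thus nonsynchronicity affects the optimal variance and never the optimal rates.

The main difficulty is that the data are neither Markov nor approximately Gaussian, so the matrix expansions of \cite{OY,O15,OU} are unavailable.
We restore the Markov property by revealing the whole vector $X$ at sparse times, and then show that this adds no information in the limit.
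Comparison with larger and smaller block experiments goes back to Gloter and Jacod~\cite{GJ}; see also Le Cam and Yang~\cite{LY}.
The key step here is that correlations of the hidden path, conditionally on the data, decay exponentially in mean.
We prove this by exchanging pieces of two conditionally independent copies of the path.
The device is borrowed from statistical mechanics (Ginibre~\cite{Gi}, Sheffield~\cite{Sh}).
To expand the likelihood of the larger experiment, we combine three further known ideas:
regularization by a single jump (Fournier~\cite{Fo}),
interpolation between weak and total variation distances (Bally and Caramellino~\cite{BC}),
and control of a square root by a second derivative (Glaeser~\cite{Gl}; see \cite{BCG} for related bounds on Fisher information).

Section~\ref{main} gives the assumptions, the information matrix, the estimator and the two theorems.
Section~\ref{suff} verifies the assumptions for standard sampling schemes and noises.
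The proofs are in Section~\ref{proofs}, and two analytic lemmas are left to the appendix.

\section{Main results}\label{main}

Let $h=h_n\in(0,1]$ tend to zero.
The design $\Pi=(\Pi^1,\dots,\Pi^d)$ consists of random locally finite subsets of $[0,\infty)$.
It is independent of $J$, and its law does not involve $\theta$.
The data are
\[
\big\{(l,s,X^l_{h_ns}):\ s\in\Pi^l\cap[0,n],\ 1\le l\le d\big\}.
\]
We write $\mcy_n$ for the $\sigma$-field they generate and $P_{\theta,n}$ for their law.
Probabilities refer to the true value $\theta_0=(\alpha_0,\gamma_0)\in\Theta$ unless stated otherwise.
The symbol $\p^m$ denotes the array of derivatives of order $m$, and $x^{\otimes2}=xx^\top$.

\begin{description}
\item[Assumption (A1).]
For some $\beta\in[1,2)$, $t^{-1/\beta}J_t\TOD Z_1$ as $t\downarrow0$, where $Z$ is a $\beta$-stable L\'evy process whose L\'evy density $\nu_Z$ is smooth and positive on $\R^d\setminus\{0\}$.
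The process $J$ has a L\'evy density $\nu$ that is smooth on $\R^d\setminus\{0\}$, and for all $m\ge0$,
\[
\sup_{0<r\le1}r^\beta\int_{|z|>r}|z|^m|\p^m\nu(z)|dz<\infty.
\]
\item[Assumption (A2).]
$A$ and $C$ are smooth and bounded, with bounded derivatives of all orders.
The matrix $C$ is invertible and $C^{-1}$ is bounded.
\item[Assumption (A3).]
The law of $\Pi$ is absolutely continuous with respect to a law $Q$ that is invariant and ergodic under the time shift by one unit.
Under $Q$, each $\#(\Pi^l\cap[0,1))$ has positive mean and finite moments of all orders.
\item[Assumption (A4).] One of the following holds.
\begin{itemize}
\item[(F)] $T_n=T$ is fixed. We then put $\pi=T^{-1}\int_0^T\delta_{X_t}dt$.
\item[(E)] $T_n\to\infty$, and there is a nonrandom probability measure $\pi$ such that $T_n^{-1}\int_0^{T_n}f(X_t)dt\TOP\int fd\pi$ for all bounded continuous $f$.
\item[(L)] $A$ and $C$ do not depend on $x$, and $\inf_nT_n>0$. We then put $\pi=\delta_0$.
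\end{itemize}
\end{description}

The limit $Z$ is necessarily strictly stable. We write $E[e^{i\zeta^\top Z_t}]=e^{t\psi(\zeta)}$.
For $w=(a,\sigma)\in\R^d\times GL_d$, viewed as a vector in $\R^{d+d^2}$, let
\[
Z^w_t=at+\sigma Z_t,\qquad \psi_w(\zeta)=ia^\top\zeta+\psi(\sigma^\top\zeta).
\]
Let $\eta_n=h_n^{1-1/\beta}$ and
\[
D_n={\rm diag}(\eta_nI_{p_\alpha},I_{p_\gamma}),\quad
w_n(x,\theta)=(\eta_nA(x,\alpha),C(x,\gamma)),\quad
\dot w(x,\theta)={\rm diag}(\p_\alpha A(x,\alpha),\p_\gamma C(x,\gamma)).
\]
Then $\p_\theta w_n=\dot wD_n$. We omit the argument $\theta$ when it equals $\theta_0$.
While $X$ is near $x$, the rescaled process $\xi_t=h^{-1/\beta}X_{ht}$ moves approximately like $Z^{w_n(x)}$.

Let $k$ be a positive integer.
For a path on $[0,k]$, let $Y_k^-$ be the vector that lists, for every $l$, the increments of the $l$-th coordinate between consecutive points of $\Pi^l\cap[0,k]$.
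Define $Y_k^+$ in the same way after adding $0$ and $k$ to every $\Pi^l$.
Given $\Pi$, let $q_k^\pm(y,w)$ be the density of $Y_k^\pm(Z^w)$, with the value $1$ if the vector is empty, and let
\[
S_k^\pm(y,w)=\p_w\log q_k^\pm(y,w),\qquad I_k^\pm(\sigma)=\int S_k^\pm(y,w)^{\otimes2}q_k^\pm(y,w)dy.
\]
The matrices $I_k^\pm$ depend on $\Pi$. They do not depend on $a$, which is a location parameter.

\begin{proposition}\label{info}
Assume (A1) and (A3).
There is a nonrandom continuous matrix function $\mci$ on $GL_d$ such that $k^{-1}I_k^-(\sigma)$ and $k^{-1}I_k^+(\sigma)$ both converge to $\mci(\sigma)$ in $L^1(Q)$, uniformly on compact sets.
For every $k$,
\begin{equation}\label{bracket}
k^{-1}E_Q[I_k^-(\sigma)]\le\mci(\sigma)\le k^{-1}E_Q[I_k^+(\sigma)].
\end{equation}
Moreover, $e^\top\mci(\sigma)e=0$ if and only if $e^\top\p_w\psi_w(\zeta)=0$ for all $\zeta$.
\end{proposition}

The last condition does not involve the design. The information matrix of our model is
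\[
\Gamma=\int\dot w(x)^\top\mci(C(x,\gamma_0))\dot w(x)\,\pi(dx).
\]
Let $\rho(\sigma,\sigma')=\sup_{|\zeta|=1}|{\rm Re}\,\psi(\sigma^\top\zeta)-{\rm Re}\,\psi(\sigma'^\top\zeta)|$.

\begin{description}
\item[Assumption (A5).]
Almost surely there is $c_0>0$ such that, for all $\theta\in\Theta$,
\[
\int|A(x,\alpha)-A(x,\alpha_0)|^2\pi(dx)\ge c_0|\alpha-\alpha_0|^2,\qquad
\int\rho(C(x,\gamma),C(x,\gamma_0))^2\pi(dx)\ge c_0|\gamma-\gamma_0|^2.
\]
\end{description}

\begin{theorem}\label{lamn}
Assume (A1)--(A4), and let $\theta_n(u)=\theta_0+n^{-1/2}D_n^{-1}u$.
There are $\mcy_n$-measurable $\Delta_n$ and $\Gamma_n$ such that, for every bounded sequence $(u_n)$,
\[
\log\frac{dP_{\theta_n(u_n),n}}{dP_{\theta_0,n}}=u_n^\top\Delta_n-\frac12u_n^\top\Gamma_nu_n+o_p(1).
\]
Moreover, $\Gamma_n\TOP\Gamma$ and $(\Delta_n,\Gamma_n)\TOD(\Gamma^{1/2}\mcn,\Gamma)$, where $\mcn$ is a standard normal vector independent of $\Gamma$.
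If (A5) also holds, then $\Gamma_n$ and $\Gamma$ are almost surely positive definite.
The model is then LAMN in case (F), and LAN in cases (E) and (L).
\end{theorem}

The likelihood ratio is understood as the density of the absolutely continuous part.
The theorem needs neither a condition such as $nh_n^2\to0$ nor a rate of convergence in (A1).
Under (A1)--(A5), Jeganathan's minimax theorem~\cite{Je} gives, for all estimators $\tilde\theta_n$ and all nondecreasing $\Lambda$ with $\Lambda(0)=0$,
\begin{equation}\label{minimax}
\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|u|\le R}E_{\theta_n(u)}\big[\Lambda\big(|\sqrt nD_n(\tilde\theta_n-\theta_n(u))|\big)\big]\ge E\big[\Lambda(|\Gamma^{-1/2}\mcn|)\big].
\end{equation}

We turn to the estimator.
The interval $[(b-1)k,bk]$ is called the $b$-th $k$-block.
We write $q_{k,b}^\pm$, $S_{k,b}^\pm$ and $I_{k,b}^\pm$ for the above objects built from the design in this block, and $Y_{k,b}^\pm$ for the corresponding increments of $\xi$.
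Note that $Y^-_{k,b}$ is observed when $bk\le n$.
A block is \emph{usable} if it meets every $\Pi^l$.
In that case, let $\hat X_{k,b}$ be the vector whose $l$-th entry is the first observation of $X^l$ in the block.
Choose integers $\ell=\ell_n\to\infty$ with $\ell_n=O(n^\delta)$ for all $\delta>0$, for instance $\ell_n=\lceil\log n\rceil$. Define
\[
\HH_n(\theta)=\sum_{b\le n/\ell,\ b\ {\rm usable}}\log q_{\ell,b}^-\big(Y_{\ell,b}^-,w_n(\hat X_{\ell,b},\theta)\big),
\]
and let $\tes$ be any measurable maximizer of $\HH_n$ on $\bar\Theta$. Let
\[
\dd(t)=\sup\big\{|E[f(t^{-1/\beta}J_t)]-E[f(Z_1)]|:\ \|f\|_{C_b^2}\le1\big\}.
\]
By (A1), $\dd(t)\to0$ as $t\downarrow0$.

\begin{description}
\item[Assumption (A6).]
There are $\kappa\in(0,1/\beta)$ and $\delta>0$ such that $\dd(t)=O(t^\kappa)$ and $n^{1/2+\delta}h_n^\kappa\to0$.
\end{description}

\begin{theorem}\label{eff}
Assume (A1)--(A6). Then
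\[
\binom{\sqrt n\,h_n^{1-1/\beta}(\hat\alpha_n-\alpha_0)}{\sqrt n\,(\hat\gamma_n-\gamma_0)}=\Gamma_n^{-1}\Delta_n+o_p(1)\TOD\Gamma^{-1/2}\mcn.
\]
\end{theorem}

By Theorem~\ref{lamn} and Le Cam's third lemma, $\tes$ attains \eqref{minimax} for bounded continuous $\Lambda$.
It uses the law of $J$ only through $Z$, so the rest of the L\'evy measure may be unknown at no asymptotic cost.
Where the theorem of \cite{OU} also applies, its rate is improved by the factor $h_n^{-1/2}$ for $\gamma$ and by the factor $h_n^{1/2-1/\beta}$ for $\alpha$.

The two quasi-likelihoods are closely related when $Z$ is isotropic.
Then $Z$ is a Brownian motion run by a $\beta/2$-stable subordinator, and $q_k^-$ is a mixture of Gaussian densities.
Their covariance matrices are those of \cite{OU}, with the length of each overlap replaced by the increment of the subordinator over it.

Our theorems take $\beta$ and $Z$ as known.
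They do not contain the theorem of \cite{OU}, which needs no local stability.
In addition, (A1) excludes noises with independent coordinates when $d\ge2$, such as the one simulated in \cite{OU}.

\section{Sufficient conditions for the assumptions}\label{suff}

\begin{proposition}\label{design}
Assumption (A3) holds in each of the following cases.
\begin{itemize}
\item[(a)] The $\Pi^l$ are independent renewal processes whose interarrival laws have densities and finite means.
\item[(b)] Each $\Pi^l$ is the union of a nonempty subfamily of a fixed finite family of independent homogeneous Poisson processes with positive intensities.
\item[(c)] The $\Pi^l$ are nonrandom, nonempty and periodic with period one.
\end{itemize}
\end{proposition}

Case (b) allows common observation times, and case (c) includes synchronous sampling.

\begin{proposition}\label{noise}
Let $Z$ be a symmetric stable process of the type in (A1).
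Let $J$ be symmetric with L\'evy density $g\nu_Z$, where $g$ is smooth away from the origin, $|g(z)-1|/|z|$ is bounded, and $|z|^m|\p^mg(z)|$ is bounded for every $m\ge0$.
Then (A1) holds, and (A6) holds if $n^{1+\delta}h_n^{2/\beta}\to0$ for some $\delta>0$.
In particular, (A6) always holds in case (F).
\end{proposition}

This covers stable processes ($g=1$) and tempered stable processes ($g(z)=e^{-\lambda|z|}$).
It also covers the isotropic normal inverse Gaussian process, for which $\beta=1$ and $g(z)$ is proportional to $|z|^{(d+1)/2}K_{(d+1)/2}(\lambda|z|)$.
For isotropic $Z$, $\rho(\sigma,\sigma')$ is comparable to $\|\sigma\sigma^\top-\sigma'\sigma'^\top\|$ on compact subsets of $GL_d$.
In case (L), (A5) is then the identifiability condition of \cite{OU}.

\section{Proofs}\label{proofs}

\subsection{Preparation}

We use the following conventions.
\begin{itemize}
\item $\K\subset\R^d\times GL_d$ is a compact neighbourhood of the closure of the set of all values $w_n(x,\theta)$. In the proof of Proposition~\ref{info} it is an arbitrary compact set. Suprema over $\sigma$ are taken over its projection.
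\item The constants implied by $\lesssim$ and $O(\cdot)$, and the generic constant $c>0$, do not depend on $n$, $k$, $\Pi$, the starting point or $w\in\K$. We always take $n$ large.
\item $E_\Pi$ is the conditional expectation given $\Pi$, and $(\mcf_t)$ is the usual augmentation of $\sigma(\Pi,J_s:s\le t)$.
\item The \emph{grid} $0=t_0<t_1<\cdots$ consists of the nonnegative integers and all points of $\Pi$. Its \emph{steps} $[t_{j-1},t_j]$ have lengths $\tau_j\le1$. The number of steps in $[0,k]$ is $N_k\ge k$, and the number in the $b$-th $k$-block is $N_{k,b}$.
\end{itemize}
Since $X$ and $\Pi$ are independent, we may add all of $\Pi$ to $\mcy_n$.
This changes neither the likelihood ratios nor the conditional expectations of functions of $X$ and $\Pi\cap[0,n]$.
Expectations over $\Pi$ are computed under $Q$, so that $E[N_k^m]\lesssim k^m$.
The resulting convergences in probability pass to the actual law of $\Pi$ by absolute continuity.
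The central limit theorems below are deduced from such convergences, and so hold under the actual law too.

For integers $r\ge0$ and $L\ge1$, call $[r,r+L]$ a \emph{window} if it contains
\begin{itemize}
\item a step of length at least $1/L$, called its long step, and
\item for every $l$, a point of $\Pi^l$ at or before the left end of that step, and another at or after its right end.
\end{itemize}
Every $\Pi^l$ is unbounded $Q$-almost surely, so we can fix $L$ such that $[0,L]$ is a window with positive probability.
Let $G(s,t)$ be the largest number of windows in $[s,t]$ with disjoint interiors.
It is at least $1/L$ times the number of all windows in $[s,t]$.
An interval $[s,t]$ with integer endpoints is \emph{rich} if $G(s,t)\ge\sqrt{t-s}$.
The ergodic theorem gives
\begin{equation}\label{rich}
Q([0,k]\text{ is rich})\to1\qquad(k\to\infty).
\end{equation}

Let $\phi_\tau(y,w)$ be the density of $Z_\tau^w$.

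\begin{lemma}\label{score}
For $\tau\le1$, $w\in\K$ and $m\ge1$,
\[
|\p_w^m\phi_\tau|\lesssim\phi_\tau,\qquad|\p_w^mq_k^\pm|\lesssim N_k^mq_k^\pm,\qquad|\p_w^m\log q_k^\pm|\lesssim N_k^m,\qquad\tr I_k^\pm\lesssim N_k.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the density of $Z_1$.
Then $\phi_\tau(y,w)=\tau^{-d/\beta}|\det\sigma|^{-1}\phi(z)$ with $z=\tau^{-1/\beta}\sigma^{-1}(y-\tau a)$.
Since $\beta\ge1$, we have $|\p_w^mz|\lesssim1+|z|$, and Lemma~\ref{stable} gives the first bound.
The vector $Y_k^\pm$ is a surjective linear image of the increments over the steps.
Hence $q_k^\pm$ is positive and is obtained by integrating $\prod_j\phi_{\tau_j}$ over the fibres.
The next two bounds follow from Leibniz's rule.
The same representation gives
\begin{equation}\label{proj}
S_k^\pm=E_\Pi\Big[\sum_{j\le N_k}s_j\,\Big|\,Y_k^\pm(Z^w)\Big],\qquad s_j=(\p_w\log\phi_{\tau_j})(Z^w_{t_j}-Z^w_{t_{j-1}},w).
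\end{equation}
Given $\Pi$, the $s_j$ are independent, centered and bounded. This proves the last bound.
\end{proof}

\begin{lemma}\label{fourier}
There is $r_*>0$ such that, if $[0,k]$ contains a window and $w,w'\in\K$, then
\[
\sup_{|\zeta|\le r_*}|\psi_w(\zeta)-\psi_{w'}(\zeta)|\lesssim\|q_k^-(\cdot,w)-q_k^-(\cdot,w')\|_1.
\]
\end{lemma}

\begin{proof}
Let $O^l$ be the observation interval of the $l$-th coordinate that contains the long step. It lies in the window.
The increments of $Z^{w,l}$ over $O^l$, $1\le l\le d$, form a subvector of $Y_k^-$ with characteristic function $e^{\Psi_w}$, where
\[
\Psi_w(\zeta)=\sum_{\emptyset\ne B\subset\{1,\dots,d\}}m_B\psi_w(\zeta_B).
\]
Here $\zeta_B=(\zeta_l1_B(l))_l$, and $m_B$ is the length of the set of times covered by exactly the intervals $O^l$, $l\in B$.
We have $\sum_Bm_B\le L$ and $m_{\{1,\dots,d\}}\ge1/L$.
Choose $r_*$ so that $|\Psi_w(\zeta)|\le1/2$ for $|\zeta|\le r_*$ and $w\in\K$.
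Then $\delta=\sup_{|\zeta|\le r_*}|\Psi_w-\Psi_{w'}|$ is at most a constant times the $L^1$ distance in the statement.

Let $R_i$ be the supremum of $|\psi_w-\psi_{w'}|$ over those $|\zeta|\le r_*$ that have at most $i$ nonzero entries.
If $B$ contains the support of $\zeta$, then $\zeta_B=\zeta$. Otherwise $\zeta_B$ has a smaller support.
Thus $R_i/L\le\delta+LR_{i-1}$ and $R_0=0$, which gives $R_d\lesssim\delta$.
\end{proof}

\subsection{Estimates for the transition densities}

Let $J^t_s=t^{-1/\beta}J_{ts}$.
Its L\'evy density is $\nu_t(z)=t^{1+d/\beta}\nu(t^{1/\beta}z)$, and we denote by $b_t$ its drift for the truncation $1_{\{|z|\le1\}}$.
By (A1) and the convergence criterion for infinitely divisible laws, $b_t$ converges and $\nu_t(|z|>1)\to\nu_Z(|z|>1)>0$ as $t\downarrow0$.
We also have $\nu_t(|z|>r)=r^{-\beta}\nu_{tr^\beta}(|z|>1)$.
Hence there is $t_*\in(0,1]$ such that, uniformly in $t\le t_*$,
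\begin{equation}\label{nu}
|b_t|\lesssim1,\qquad\int_{|z|>r}|z|^m|\p^m\nu_t|dz\lesssim r^{-\beta}\ \ (r\le t^{-1/\beta}),\qquad\nu_t(|z|>r)\ge cr^{-\beta}\ \ (r\le1).
\end{equation}

\begin{lemma}\label{smooth}
Let $a(y,v)$, $\sigma(y,v)$ and $\sigma(y,v)^{-1}$ be smooth on $\R^d\times\R$ and bounded together with all their derivatives.
For $t\le t_*$, let
\[
dU_s=a(U_s,v)ds+\sigma(U_{s-},v)dJ_s^t,\qquad U_0=0.
\]
Then $U_1$ has a density $f(y,v)$ that belongs to $W^{M,1}(\R^d\times(-1,1))$ for every $M$.
Its norm has a bound that does not depend on $t$, and depends on the coefficients only through the assumed bounds.
\end{lemma}

\begin{proof}
Choose $r_0\le1$ so that $y\mapsto\sigma(y,v)z$ has Lipschitz constant at most $1/2$ when $|z|\le r_0$.
Let $\chi$ be smooth and radially nonincreasing, with $\chi=1$ on $\{|z|\le1/2\}$ and $\chi=0$ on $\{|z|\ge1\}$.
Put $r_j=2^{-j}r_0$ and $\chi_j=\chi(\cdot/r_j)$ for $j\ge0$, and $\chi_{-1}=1$.
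Assign each jump $z$ of $J^t$ independently to class $j\ge0$ with probability $\chi_{j-1}(z)-\chi_j(z)$.
Class $j$ has L\'evy density $\mu_j=(\chi_{j-1}-\chi_j)\nu_t$ and finite intensity $\lambda_j$.

Let $P^{(j)}_s$, $j\ge-1$, be the transition kernel of the equation in which the jumps of classes $0,\dots,j$ are deleted.
Let $K_j$ be the kernel with density
\[
k_j(y,y',v)=|\det\sigma(y,v)|^{-1}\mu_j\big(\sigma(y,v)^{-1}(y'-y)\big).
\]
Conditioning on the first jump of class $j$ gives
\[
P_1^{(j-1)}=e^{-\lambda_j}P_1^{(j)}+\int_0^1e^{-\lambda_js}P_s^{(j)}K_jP_{1-s}^{(j-1)}ds.
\]
By \eqref{nu}, $\bar\lambda_j=\sum_{i<j}\lambda_i\ge cr_j^{-\beta}$ for $j\ge1$. Iteration therefore yields
\begin{equation}\label{series}
P_1^{(-1)}=\sum_{j\ge0}e^{-\bar\lambda_j}\int_0^1e^{-\lambda_js}P_s^{(j)}K_jP_{1-s}^{(j-1)}ds.
\end{equation}
We measure densities $f(y,v)$ by the $W^{M,1}$ norm, and kernels by
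\[
[k]=\sup_{y,\,|v|<1}\sum_{m\le M}\int|\p^m_{(y,y',v)}k(y,y',v)|dy'.
\]
Since $|z|\ge r_j/2$ on the support of $\mu_j$, \eqref{nu} gives
\[
[k_j]\lesssim\sum_{m\le M}\int(1+|z|)^m|\p^m\mu_j|dz\lesssim r_j^{-\beta-M}.
\]

Let $j\ge0$.
The noise defining $P^{(j)}$ is a drift plus a martingale with jumps bounded by $r_0$.
The drift has size at most $|b_t|+\int_{r_j/2\le|z|\le1}|z|\nu_tdz\lesssim r_j^{-\beta/2}$, and $\int|z|^m\chi_j\nu_tdz\lesssim1$ for $m\ge2$.
An equation with smooth coefficients whose jump maps are diffeomorphisms generates a flow of diffeomorphisms \cite{FK}.
We apply this to the pair $(y,v)$, with $v$ constant in time.
Thus the solution $\Phi_s(y,v)$ started at $y$ is smooth in $(y,v)$ and is a diffeomorphism in $y$.
Its derivatives and $(\p_y\Phi_s)^{-1}$ solve linear equations.
For $s\le r_j^{\beta/2}$ the accumulated drift is bounded.
On this time interval, Kunita's inequality and Gronwall's lemma bound all moments of these processes, uniformly in $y$, $v$, $j$ and $t$.

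The kernel $P_s^{(j)}$ acts by
\[
P_s^{(j)}k(y,y',v)=E[k(\Phi_s(y,v),y',v)],\qquad
fP_s^{(j)}(y',v)=E\Big[\frac{f}{|\det\p_y\Phi_s|}\big(\Phi_s^{-1}(y',v),v\big)\Big].
\]
Differentiate both expressions, and in the second substitute $y'=\Phi_s(y,v)$ in the $L^1$ norm.
The derivatives of $k$ and $f$ then appear multiplied by polynomials in $(\p_y\Phi_s)^{-1}$ and the derivatives of $\Phi_s$, evaluated at the nonrandom point $(y,v)$.
So both actions have bounded norm for $s\le r_j^{\beta/2}$.
By the semigroup property, their norms are at most $\exp(O(r_j^{-\beta/2}))$ for all $s\le1$.

The map $f\mapsto fK_0$ is bounded on $W^{M,1}$ because $[k_0]\lesssim1$.
Expanding in the number of jumps of class $0$ shows that $f\mapsto fP_s^{(-1)}$ is also bounded, uniformly in $s\le1$.
Consequently, the $j$-th term of \eqref{series}, started at $0$, has norm at most a constant times
$r_j^{-\beta-M}\exp(-cr_j^{-\beta}+O(r_j^{-\beta/2}))$.
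This is summable in $j$.
\end{proof}

We now join $\theta_0$ to a local alternative by a smooth family of coefficients.
Let $(u_n)$ be bounded and $\theta_n=\theta_n(u_n)$.
Since $\inf_nT_n>0$,
\begin{equation}\label{eta}
\sqrt n\,\eta_n\ge cn^{1/\beta-1/2},
\end{equation}
so $\theta_n\to\theta_0$. The functions
\[
e_n(x)=\sqrt n\,(w_n(x,\theta_n)-w_n(x))=\int_0^1\dot w(x,\theta_0+s(\theta_n-\theta_0))u_nds
\]
are uniformly bounded together with all their derivatives, and $e_n-\dot wu_n\to0$ uniformly.
Let $\varsigma$ be smooth and compactly supported, with $\varsigma(v)=v$ near $0$.
We take it so small that $w_n^v(x)=w_n(x)+\varsigma(v)e_n(x)$ stays in $\K$.
Writing $w_n^v=(a,\sigma)$, consider \eqref{sde} with drift $a/\eta_n$, scale $\sigma$ and starting point $x$.
For $v=0$ and $v=n^{-1/2}$, this is the model at $\theta_0$ and at $\theta_n$, respectively.
Let $p_{n,\tau}(x,y,v)$ be the density of $\xi_\tau-\xi_0$ for this equation.

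Fix $\kappa\in(0,1/\beta)$ and $\lambda\in(0,1)$, and put
\[
\ep_n=\Big(h^\kappa+\sup_{t\le h}\dd(t)\Big)^\lambda\to0.
\]

\begin{lemma}\label{approx}
The following hold uniformly in $x$, $|v|<1$ and $\tau\in(0,1]$.
\begin{itemize}
\item[(a)] $\|\p_v^mp_{n,\tau}(x,\cdot,v)\|_1\lesssim1$ for every $m$.
\item[(b)] $E[\sup_{s\le kh}|X_s-x|\wedge1]\lesssim k\ep_n$, and $P(\sup_{s\le1}|\xi_s-\xi_0|>R)\lesssim R^{-\kappa\beta}+h$ for $R\ge1$.
\item[(c)] $\|p_{n,\tau}(x,\cdot,v)-\phi_\tau(\cdot,w_n^v(x))\|_1\lesssim\ep_n$. For $\tau\ge1/L$, the difference also tends to zero in the supremum norm.
\item[(d)] Given $\Pi$, the law of the increments of $\xi$ over the steps in $[0,k]$ is within $O(N_k^2\ep_n)$, in total variation, of the corresponding law for $Z^{w_n^v(x)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=h\tau$ and $U_s=t^{-1/\beta}(X_{ts}-x)$, so that $\xi_\tau-\xi_0=\tau^{1/\beta}U_1$.
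The process $U$ solves the equation of Lemma~\ref{smooth} with coefficients $(\tau^{1-1/\beta}a,\sigma)$ evaluated at $x+t^{1/\beta}y$.
These satisfy the required bounds uniformly.
Lemma~\ref{smooth} and Sobolev's inequality in $v$ show that, for each $v$, all derivatives of the density of $U_1$ are bounded in $L^1(dy)$.
This proves (a).

Let $\mu=\kappa\beta<1$. Splitting the integral at $|z|=t^{-1/\beta}$ and using \eqref{nu}, we get
\begin{equation}\label{tail}
\int_{|z|>1}(\delta|z|\wedge1)^\mu\nu_t(z)dz\lesssim\delta^\mu+t\qquad(0\le\delta\le1).
\end{equation}
The drift and the jumps of size at most one contribute to $\sup_{s\le1}|U_s|$ a term bounded in $L^2$.
The other jumps contribute at most a constant times the sum of their sizes.
Since $r\mapsto(\delta r\wedge1)^\mu$ is subadditive,
\begin{equation}\label{mom}
E\Big[\big(\delta\sup_{s\le1}|U_s|\wedge1\big)^\mu\Big]\lesssim\delta^\mu+t.
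\end{equation}
Take $\tau=1$. The choice $\delta=h^{1/\beta}$ and the Markov property give the first part of (b), and $\delta=1/R$ gives the second.

Let $\bar U$ be the L\'evy process obtained by freezing the coefficients of $U$ at $y=0$, and let $\mathcal L$ and $\bar{\mathcal L}$ be the two generators.
Use Taylor's formula for $|z|\le1$, and \eqref{tail} with $\delta=t^{1/\beta}|y|\wedge1$ for $|z|>1$. This gives
\[
|(\mathcal L-\bar{\mathcal L})F(y)|\lesssim\|F\|_{C_b^2}\big\{(t^{1/\beta}|y|\wedge1)^\mu+t\big\}.
\]
The semigroup $\bar P$ of $\bar U$ is a contraction on $C_b^2$. Thus It\^o's formula and \eqref{mom} give
\[
|E[F(U_1)]-E[F(\bar U_1)]|=\Big|\int_0^1E[(\mathcal L-\bar{\mathcal L})\bar P_{1-s}F(U_s)]ds\Big|\lesssim t^\kappa\|F\|_{C_b^2}.
\]
Replacing $J_1^t$ by $Z_1$ in $\bar U_1$ costs a further $O(\dd(t))\|F\|_{C_b^2}$.
The resulting stable density has all derivatives bounded in $L^1$, by Lemma~\ref{stable}.
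So Lemma~\ref{ineq}(c) gives the $L^1$ bound in (c).
Both densities have bounded gradients by Sobolev's embedding, so $L^1$ convergence implies uniform convergence.
Rescaling by $\tau^{1/\beta}$ preserves this when $\tau\ge1/L$.

For (d), replace the transition kernels one at a time.
By (c), Lemma~\ref{score} and (b), the $j$-th replacement costs at most a constant times
$\ep_n+E_\Pi[|X_{ht_{j-1}}-x|\wedge1]\lesssim k\ep_n$.
There are $N_k\ge k$ replacements.
\end{proof}

\subsection{Decay of conditional correlations}

Fix the design. We treat two situations together.
\begin{itemize}
\item[(i)] $\omega_j=\xi_{t_j}$ for $t_j\le n$, and $\mcy=\mcy_n$.
\item[(ii)] Every $\Pi^l$ meets $[0,k]$, $\omega_j^l=Z^{w,l}_{t_j}-Z^{w,l}_{\min\Pi^l}$ for $t_j\le k$, and $\mcy=\sigma(Y_k^-(Z^w))$.
\end{itemize}
In both, conditioning on $\mcy$ fixes the entries $\omega_j^l$ with $t_j\in\Pi^l$. In (i), $\omega_0$ is fixed as well.
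The remaining entries have a conditional density proportional to $\prod_jp_j(\omega_{j-1},\omega_j)$.
Here $p_j(y,y')$ equals $p_{n,\tau_j}(h^{1/\beta}y,y'-y,0)$ in (i), and $\phi_{\tau_j}(y'-y,w)$ in (ii).

\begin{lemma}\label{swap}
Let $m_0\le m_1\le m_2\le m_3$ be integers in the time interval under consideration.
Let $f$ be a bounded function of $(\omega_j:t_j\in[m_1,m_2])$.
Let $g$ be a bounded function of the fixed entries and of $(\omega_j:t_j\notin(m_0,m_3))$. Then
\[
E_\Pi\big[|\Cov(f,g\mid\mcy)|\big]\lesssim\|f\|_\infty\|g\|_\infty\big(e^{-cG(m_0,m_1)}+e^{-cG(m_2,m_3)}\big).
\]
If $g$ depends only on $(\omega_j:t_j\ge m_3)$, the first exponential can be omitted.
\end{lemma}

\begin{proof}
Let $\omega'$ be a copy of $\omega$ that is conditionally independent of it given $\mcy$, and let $f',g'$ be the corresponding values.
Then $2\Cov(f,g\mid\mcy)=E[(f-f')(g-g')\mid\mcy]$. Put
\[
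B_j=p_j(\omega_{j-1},\omega_j)p_j(\omega'_{j-1},\omega'_j),\qquad\bar B_j=p_j(\omega_{j-1},\omega'_j)p_j(\omega'_{j-1},\omega_j).
\]
The conditional density of $(\omega,\omega')$ is proportional to $\prod_jB_j$.
For every step in the left gap $[m_0,m_1]$ or the right gap $[m_2,m_3]$, write
\[
B_j=(B_j\wedge\bar B_j)+(B_j-\bar B_j)^+,
\]
and expand the product.

Consider a term that contains the minimum at a step $j$ of the left gap and at a step $j'$ of the right gap.
Exchange $\omega_i$ and $\omega_i'$ for $j\le i<j'$.
This preserves the fixed entries, which agree in the two copies, and it preserves Lebesgue measure on the others.
It interchanges $B$ and $\bar B$ at the steps $j$ and $j'$, and leaves both unchanged at all other steps.
So the term is invariant.
On the other hand, $f-f'$ changes sign while $g-g'$ does not.
The term therefore contributes zero to the covariance.

Let $\mcw_1$ and $\mcw_2$ be the products of $(1-\bar B_j/B_j)^+$ over the left and right gaps.
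The terms just removed add up to $(1-\mcw_1)(1-\mcw_2)\prod_jB_j$. Hence
\[
|\Cov(f,g\mid\mcy)|\le2\|f\|_\infty\|g\|_\infty E[\mcw_1+\mcw_2\mid\mcy].
\]
In the one-sided case we expand only in the right gap and exchange all $i\ge j'$. This gives the same bound without $\mcw_1$.

It remains to estimate $E_\Pi[\mcw_1]$; the argument for $\mcw_2$ is identical.
Take $G=G(m_0,m_1)$ windows in the gap with disjoint interiors.
Call a path tame on a window if its grid values there have diameter at most $R$.
We can fix $R$ so that, given the earlier increments, $\omega$ fails to be tame on a window with probability at most $2^{-6}$.
This follows from Lemma~\ref{approx}(b) in (i), and from tightness in (ii).
The probability of failure on at least $G/3$ windows is then at most $2^G2^{-2G}$.
The same holds for $\omega'$, which has the same unconditional law as $\omega$.
Outside an event of probability $2^{1-G}$, both paths are therefore tame on at least $G/3$ common windows.

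In such a window, each coordinate of the two paths agrees at one of its observation times.
Hence all grid values of both paths there are within $2R\sqrt d$ of each other.
At the long step $j$, the four densities in $B_j$ and $\bar B_j$ thus lie between two positive constants.
Indeed, $\phi_\tau(y,w)$ is positive and continuous, and in (i) we use Lemma~\ref{approx}(c).
So $\bar B_j/B_j\ge c_1$ for a constant $c_1\in(0,1)$, and
$E_\Pi[\mcw_1]\le2^{1-G}+(1-c_1)^{G/3}$.
\end{proof}

\subsection{Proof of Proposition~\ref{info}}

We first show that the endpoints of a long block carry negligible information:
\begin{equation}\label{gap}
k^{-1}E\Big[\sup_\sigma\tr(I_k^+(\sigma)-I_k^-(\sigma))\Big]\to0.
\end{equation}
Since $Y_k^-$ is a subvector of $Y_k^+$, \eqref{proj} gives $I_k^+-I_k^-=E_\Pi[(S_k^+-S_k^-)^{\otimes2}]\ge0$.
Let $\delta\in(0,1/4)$ and $m=\lfloor\delta k\rfloor$.
Let $\Omega_k$ be the event that $[0,m]$, $[m,2m]$, $[k-2m,k-m]$ and $[k-m,k]$ are all rich.
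By \eqref{rich}, $Q(\Omega_k)\to1$.
On $\Omega_k$ we are in situation (ii), and $Y_k^+$ is a function of $Y_k^-$ and $(\omega_j:t_j\notin(m,k-m))$.
Let $f$ be a component of the sum of the $s_j$ over the steps in $[2m,k-2m]$, and let $g=E_\Pi[f\mid Y_k^+]$.
Lemma~\ref{swap} gives
\[
E_\Pi\big[(g-E_\Pi[f\mid Y_k^-])^2\big]=E_\Pi[\Cov(f,g\mid Y_k^-)]\lesssim N_k^2e^{-c\sqrt m}.
\]
The sum of the other $s_j$ has variance at most a constant times their number, whose mean is $O(\delta k)$.
Outside $\Omega_k$ we use $\tr I_k^+\lesssim N_k$.
So the left side of \eqref{gap} is $O(ke^{-c\sqrt m}+\delta+Q(\Omega_k^c)^{1/2})$.
Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{gap}.

Split $[0,k+k']$ at $k$.
The vectors $Y^-$ of the two pieces are independent and are subvectors of $Y^-_{k+k'}$.
The vectors $Y^+$ of the two pieces are independent and together determine $Y^+_{k+k'}$.
Fisher information is additive under independence and does not increase under a statistic.
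Hence $(I_k^-)$ is superadditive and $(I_k^+)$ is subadditive along the shift.
Kingman's subadditive ergodic theorem, applied to the quadratic forms, gives nonrandom $L^1$ limits of $k^{-1}I_k^\pm(\sigma)$.
They coincide by \eqref{gap}. This defines $\mci$, and \eqref{bracket} follows from super- and subadditivity.

By \eqref{bracket} and \eqref{gap}, $k^{-1}E[I_k^-]\to\mci$ uniformly. Thus $\mci$ is continuous, by Lemma~\ref{score}.
For fixed $m$, let $F_{k,m}=k^{-1}\sum_{b\le k/m}I^-_{m,b}\le k^{-1}I_k^-$.
The expected trace of the difference is at most $\tr(\mci-k^{-1}\lfloor k/m\rfloor E[I_m^-])$.
This is uniformly small when $m$ and $k/m$ are large.
By Lemma~\ref{score}, the maps $\sigma\mapsto F_{k,m}(\sigma)\in L^1(Q)$, $k\ge1$, are equicontinuous.
Hence the $L^1$ convergence is uniform in $\sigma$.

Finally, suppose that $e^\top\mci(\sigma)e=0$.
By \eqref{bracket}, $e^\top I_L^-(\sigma)e=0$ for some design for which $[0,L]$ is a window.
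For this design, $\|q_L^-(\cdot,w+se)-q_L^-(\cdot,w)\|_1=o(s)$.
Lemma~\ref{fourier} then gives $e^\top\p_w\psi_w(\zeta)=0$ for $|\zeta|\le r_*$.
Along each ray this function is a linear combination of $|\zeta|$ and $|\zeta|^\beta$, so it vanishes everywhere.
Conversely, if it vanishes, then $e^\top\p_w\phi_\tau$ has Fourier transform zero.
Thus $e^\top s_j=0$ for all $j$, and $e^\top I_k^\pm e=0$ by \eqref{proj}. \qed

\subsection{Local asymptotic mixed normality}

We drop $k$ from the block subscripts when no confusion arises.
Let $X_{(b)}=X_{(b-1)kh}$ and $E_b=E[\,\cdot\mid\mcf_{(b-1)kh}]$, and define
\[
V_b=\dot w(X_{(b)})^\top S_b^+(Y_b^+,w_n(X_{(b)})),\qquad\bar V_b=V_b-E_b[V_b],\qquad
\Sigma_b^\pm=\dot w(X_{(b)})^\top I_b^\pm(C(X_{(b)},\gamma_0))\dot w(X_{(b)}),
\]
\[
M_{n,k}=\frac1{\sqrt n}\sum_{b\le n/k}\bar V_b,\qquad\Gamma_{n,k}^\pm=\frac1n\sum_{b\le n/k}\Sigma_b^\pm.
\]
Lemmas~\ref{score} and \ref{approx}(d) give
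\begin{equation}\label{V}
|V_b|+|\Sigma_b^\pm|\lesssim N_b,\qquad|E_b[V_b]|\lesssim N_b^3\ep_n,\qquad
|E_b[V_b^{\otimes2}]-\Sigma_b^+|+|E_b[\bar V_b^{\otimes2}]-\Sigma_b^+|\lesssim N_b^4\ep_n.
\end{equation}
Consider the larger experiment in which $\Pi$ and $Y_b^+$, $b\le\lfloor n/k\rfloor+1$, are observed.
These determine the original data and the states $X_{(b)}$.
Let $L_{n,k}(u)$ be its likelihood ratio of $\theta_n(u)$ to $\theta_0$.

\begin{lemma}\label{expansion}
For fixed $k$ and bounded $(u_n)$,
\[
\log L_{n,k}(u_n)=u_n^\top M_{n,k}-\tfrac12u_n^\top\Gamma_{n,k}^+u_n+o_p(1).
\]
\end{lemma}

\begin{proof}
Given $\Pi$, let $q_n(x,y,v)$ be the density of $Y_k^+(\xi)$ for the equation with coefficients $w_n^v$ started at $x$. Put
\[
\delta_n(x)=\int\Big\{\sqrt n\Big(\sqrt{q_n(x,y,n^{-1/2})}-\sqrt{q_n(x,y,0)}\Big)-\frac12u_n^\top\dot w(x)^\top S_k^+(y,w_n(x))\sqrt{q_n(x,y,0)}\Big\}^2dy.
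\]
We claim that $\sup_xE[\delta_n(x)]\to0$.
It suffices to prove this along sequences $x_n$ with $w_n(x_n)\to w$ and $e_n(x_n)\to e$.
Fix $\Pi$, write $q_n(y,v)=q_n(x_n,y,v)$, and let $q_\infty(y,v)=q_k^+(y,w+\varsigma(v)e)>0$.
By Lemma~\ref{approx}(a) and Leibniz's rule, $\|\p_v^mq_n(\cdot,v)\|_1\lesssim N_k^m$.
The same bound holds for $q_\infty$ by Lemma~\ref{score}.
By Lemma~\ref{approx}(d), $\|q_n(\cdot,v)-q_\infty(\cdot,v)\|_1\to0$ uniformly in $v$.
Integrating Lemma~\ref{ineq}(b) over $y$, we obtain
\begin{equation}\label{C2}
\int\|q_n(y,\cdot)-q_\infty(y,\cdot)\|_{C^2[-1,1]}dy\to0,\qquad\int\|q_n(y,\cdot)\|_{C^2[-1,1]}dy\lesssim N_k^4.
\end{equation}
Every subsequence thus has a further subsequence along which $q_n(y,\cdot)\to q_\infty(y,\cdot)$ in $C^2$ for almost all $y$.
For such $y$ the integrand of $\delta_n(x_n)$ tends to zero, because $\p_v\sqrt{q_\infty}=\frac12e^\top S_k^+\sqrt{q_\infty}$ at $v=0$.
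By Lemma~\ref{ineq}(a), the integrand is at most a constant times $N_k^2\|q_n(y,\cdot)\|_{C^2}$.
This bound converges in $L^1(dy)$ by \eqref{C2}.
Hence $\delta_n(x_n)\to0$ for each design, and $\delta_n(x_n)\lesssim N_k^6$.
Dominated convergence proves the claim.

By the Markov property, $L_{n,k}(u_n)=\prod_b(1+W_b)^2$, where
\[
W_b=\bigg(\frac{q_n(X_{(b)},Y_b^+,n^{-1/2})}{q_n(X_{(b)},Y_b^+,0)}\bigg)^{1/2}-1
\]
and $q_n$ is built from the design in block $b$.
Put $U_b=u_n^\top V_b/(2\sqrt n)$.
Let $H_b$ be the $L^2(dy)$ distance between the square roots of the two densities in $W_b$, so that $2E_b[W_b]=-H_b^2$.
Both $E_b[(W_b-U_b)^2]$ and $(H_b-E_b[U_b^2]^{1/2})^2$ are at most $\delta_n(X_{(b)})/n$.
Since $X_{(b)}$ is independent of $\Pi$, the claim shows that their sums over $b$ tend to zero in $L^1$.
Moreover, for fixed $k$, the sum $\sum_bE[U_b^2]$ is bounded and $\sum_bE[U_b^4]\to0$.
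It follows that $\max_b|W_b|\TOP0$, and that $\sum_bW_b^2$ and $\sum_bH_b^2$ both equal $\sum_bE_b[U_b^2]+o_p(1)$.
Taylor's formula now gives
\begin{align*}
\log L_{n,k}(u_n)&=2\sum_b(W_b-E_b[W_b])-\sum_bH_b^2-\sum_bW_b^2+o_p(1)\\
&=2\sum_b(U_b-E_b[U_b])-2\sum_bE_b[U_b^2]+o_p(1).
\end{align*}
The last block is negligible, and \eqref{V} completes the proof.
\end{proof}

\begin{lemma}\label{central}
Let $k=k_n\to\infty$ with $k^4(\ep_n+n^{-1})\to0$. Then
\begin{itemize}
\item[(a)] $\Gamma_{n,k}^\pm\TOP\Gamma$ and $E[\Gamma\mid\mcy_n]\TOP\Gamma$;
\item[(b)] $(M_{n,k},\Gamma)\TOD(\Gamma^{1/2}\mcn,\Gamma)$;
\item[(c)] $M_{n,k}-E[M_{n,k}\mid\mcy_n]\TOP0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $g(x)=\dot w(x)^\top\mci(C(x,\gamma_0))\dot w(x)$ is bounded and uniformly continuous.
Proposition~\ref{info} and the independence of $X$ and $\Pi$ give $\sup_bE[|k^{-1}\Sigma_b^\pm-g(X_{(b)})|]\to0$.
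Together with Lemma~\ref{approx}(b), this yields
\begin{equation}\label{lln}
\frac1n\sum_{b\le sn/k}\Sigma_b^\pm-\frac1{T_n}\int_0^{sT_n}g(X_t)dt\TOP0\qquad(0\le s\le1).
\end{equation}
The first assertion follows from (A4).
By \eqref{rich} and Lemma~\ref{approx}(b), $\Gamma$ is also the limit in probability of the average of $g(\hat X_b)$ over the usable blocks.
This average is bounded and $\mcy_n$-measurable, which proves the second assertion.

(b) The variables $\bar V_b/\sqrt n$ are martingale differences bounded by a constant times $N_b/\sqrt n$, and
\begin{equation}\label{lind}
n^{-2}\sum_bN_b^4=O_p(k^3/n)=o_p(1).
\end{equation}
Their conditional variances are given by \eqref{V} and \eqref{lln}.
In cases (E) and (L), the martingale central limit theorem applies.
In case (F) we use Jacod's stable central limit theorem \cite[Theorem 2.2.15]{JP}, with the reference continuous martingale equal to zero.
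Besides the conditions just checked, it requires
\[
n^{-1/2}\sum_{b\le sn/k}E_b\big[\bar V_b(U_{bkh}-U_{(b-1)kh})\big]\TOP0
\]
for every $s\le1$ and every bounded $(\mcf_t)$-martingale $U$.
By martingale representation \cite[Theorem III.4.34]{JS}, $U-U_0$ is an integral against the compensated jump measure of $J$.
Cutting off the small jumps, we can write it as $U'+U''$, where $U'$ has integrable variation and $U''$ is a martingale with $E[|U_T''|^2]\le\delta$.
The contribution of $U'$ is $O_p(\max_bN_b/\sqrt n)$, which vanishes by \eqref{lind}.
By the Cauchy--Schwarz inequality, that of $U''$ is $\sqrt\delta$ times a variable that is tight uniformly in $n$ and $\delta$.
Since $\delta$ is arbitrary, the condition holds.

(c) For a rich block, the variable $\hat V_b=\dot w(\hat X_b)^\top S_b^-(Y_b^-,w_n(\hat X_b))$ is $\mcy_n$-measurable.
With $f_b=\bar V_b-\hat V_b$, we have
\[
\sqrt nM_{n,k}=\sum_{b\ {\rm rich}}\hat V_b+\sum_{b\ {\rm not\ rich}}\bar V_b+\sum_{b\ {\rm rich}}f_b.
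\]
Let $\mathcal B$ be any set of blocks determined by $\Pi$.
Orthogonality of martingale differences, \eqref{V} and the Cauchy--Schwarz inequality give
\begin{equation}\label{few}
\frac1nE\bigg[\Big|\sum_{b\in\mathcal B}\bar V_b\Big|^2\bigg]\lesssim\Big(\frac knE[\#\mathcal B]\Big)^{1/2}+k^3\ep_n.
\end{equation}
By \eqref{rich}, the blocks that are not rich are therefore negligible.

By the Markov property, $f_b$ is a function of the grid values of $\xi$ in block $b$, and $|f_b|\lesssim N_b$.
Replacing $\hat X_b$ by $X_{(b)}$ changes $\hat V_b$ by $O(N_b^2(|\hat X_b-X_{(b)}|\wedge1))$.
So \eqref{V} and Lemma~\ref{approx}(b),(d) give
\[
E_\Pi[|f_b|^2]\lesssim\sup_\sigma\tr(I_b^+(\sigma)-I_b^-(\sigma))+N_b^5\ep_n.
\]
List the rich blocks as $b_1<b_2<\cdots$, and expand the conditional variance of each component of $\sum_if_{b_i}$ given $\mcy_n$.
For the pairs with $|i-i'|\le1$, use the Cauchy--Schwarz inequality.
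For $|i-i'|\ge2$, at least $(|i-i'|-1)\sqrt k$ windows with disjoint interiors lie between the two blocks.
Lemma~\ref{swap} then bounds the mean covariance by a constant times $N_{b_i}N_{b_{i'}}e^{-c(|i-i'|-1)\sqrt k}$. Summing, we get
\[
\frac1nE\bigg[\Big|\sum_if_{b_i}-E\Big[\sum_if_{b_i}\,\Big|\,\mcy_n\Big]\Big|^2\bigg]
\lesssim\frac1kE\Big[\sup_\sigma\tr(I_k^+-I_k^-)\Big]+k^4\ep_n+ke^{-c\sqrt k}.
\]
This tends to zero by \eqref{gap}.
\end{proof}

Part (c) estimates a conditional variance, so the bias of $\sum_b\hat V_b$ plays no role.
This is why Theorem~\ref{lamn} needs no rate for $h_n$.

\medskip\noindent
{\bf Proof of Theorem~\ref{lamn}.}
Let $R_{n,k}(u)$ be the remainder in Lemma~\ref{expansion}.
That lemma holds for all bounded sequences, so $\sup_{|u|\le k}E[|R_{n,k}(u)|\wedge1]\to0$ for each $k$.
If $k_n\to\infty$ slowly enough, this remains true with $k=k_n$, and Lemma~\ref{central} applies.
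When proving Theorem~\ref{eff}, we also require $k_n/\ell_n\to0$. Set
\[
\Delta_n=E[M_{n,k_n}\mid\mcy_n],\qquad\Gamma_n=E[\Gamma\mid\mcy_n].
\]
By Lemma~\ref{central}, these have the asserted limits.

Passing to subsequences, we may assume that $u_n\to u$.
Let $L_n^+=L_{n,k_n}(u_n)$ and $\tilde L_n=\exp(u_n^\top\Delta_n-\frac12u_n^\top\Gamma_nu_n)$.
Then $L_n^+-\tilde L_n\TOP0$, and both converge in law to the positive variable $\exp(u^\top\Gamma^{1/2}\mcn-\frac12u^\top\Gamma u)$, which has mean one.
Since $E[L_n^+]\le1$, it follows that $E[L_n^+]\to1$ and that $(L_n^+)$ is uniformly integrable.
As $\tilde L_n$ is $\mcy_n$-measurable,
\[
\limsup_nE\big[|L_n^+-E[L_n^+\mid\mcy_n]|\big]\le2\limsup_nE\big[|L_n^+-\tilde L_n\wedge R|\big]\le2\sup_nE[(L_n^+-R)^+].
\]
The right side tends to zero as $R\to\infty$.
The likelihood ratio $L_n$ of the original data satisfies $L_n\ge E[L_n^+\mid\mcy_n]$ and $E[L_n]\le1$.
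Hence $E[|L_n-L_n^+|]\to0$, and so $\log L_n-\log\tilde L_n\TOP0$.

Now assume (A5), fix an outcome for which its inequalities hold, and suppose that $u^\top\Gamma u=0$ with $u=(u_\alpha,u_\gamma)$.
By Proposition~\ref{info}, for $\pi$-almost every $x$ the derivative of $\psi_w$ at $\sigma=C(x,\gamma_0)$ in the direction $\dot w(x)u$ vanishes.
Taking real parts gives $\rho(C(x,\gamma_0+su_\gamma),C(x,\gamma_0))=o(s)$.
By dominated convergence and (A5), $u_\gamma=0$.
Then $\p_\alpha A(x,\alpha_0)u_\alpha=0$ for $\pi$-almost every $x$, and $u_\alpha=0$ in the same way.
Thus $\Gamma$ is positive definite, and so is its conditional expectation $\Gamma_n$. \qed

\subsection{Asymptotic behavior of $\tes$}

Assume (A1)--(A6).
In the definition of $\ep_n$, take the $\kappa$ of (A6) and take $\lambda$ close to one. Then
\begin{equation}\label{bal}
\sqrt n\,\ell^m\ep_n\to0\qquad\text{for every }m.
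\end{equation}
In this subsection, $B$ indexes $\ell$-blocks and $b$ indexes $k_n$-blocks.
Sums over $B$ run over the usable blocks with $B\le n/\ell$.
We write $\tilde O(a_n)$ for a term that is $O_p(n^\delta a_n)$ for every $\delta>0$.

\begin{lemma}\label{unif}
Let $F_B(x,y,\theta)$ be functions determined by $n$ and $\Pi$, with $|F_B|+|\p_xF_B|+|\p_\theta F_B|\lesssim N_B^m$ for some $m$.
Let $\bar F_B(x,\theta)=\int F_B(x,y,\theta)q_B^-(y,w_n(x))dy$. Then
\[
\sup_\theta\Big|\sum_B\big\{F_B(\hat X_B,Y_B^-,\theta)-\bar F_B(X_{(B)},\theta)\big\}\Big|=\tilde O(\sqrt n).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{approx}(b) and \eqref{bal}, replacing $\hat X_B$ by $X_{(B)}$ costs $o_p(\sqrt n)$, uniformly in $\theta$.
By Lemma~\ref{approx}(d), so does replacing $\bar F_B$ by $E_B[F_B(X_{(B)},Y_B^-,\theta)]$.
What remains is a martingale.
By Burkholder's inequality, it and its $\theta$-derivative have $L^q$ norms $O(\sqrt n\,\ell^m)$ for every $q\ge2$.
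Sobolev's inequality on $\Theta$, with $q>p_\alpha+p_\gamma$, bounds the supremum.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{eff}.}
We first obtain a nearly optimal rate.
Apply Lemma~\ref{unif} to
\[
F_B=D_n^{-1}\p_\theta\log q_B^-(y,w_n(x,\theta))=\dot w(x,\theta)^\top S_B^-(y,w_n(x,\theta)),
\]
and integrate along the segment from $\theta_0$ to $\theta$. Uniformly in $\theta$,
\begin{equation}\label{contrast}
\HH_n(\theta)-\HH_n(\theta_0)=-\sum_B\mathcal K_B(\theta)+\tilde O(\sqrt n)\,|D_n(\theta-\theta_0)|.
\end{equation}
Here $\mathcal K_B(\theta)\ge0$ is the Kullback--Leibler divergence of $q_B^-(\cdot,w_n(x))$ from $q_B^-(\cdot,w_n(x,\theta))$ at $x=X_{(B)}$.
If block $B$ contains a window, Pinsker's inequality and Lemma~\ref{fourier} give, at this $x$,
\begin{equation}\label{KL}
\rho(C(x,\gamma),C(x,\gamma_0))^2\lesssim\mathcal K_B(\theta),\qquad
\eta_n^2|A(x,\alpha)-A(x,\alpha_0)|^2\lesssim\mathcal K_B(\theta)+|\gamma-\gamma_0|^2.
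\end{equation}
The functions $\rho(C(\cdot,\gamma),C(\cdot,\gamma_0))^2/|\gamma-\gamma_0|^2$ and $|A(\cdot,\alpha)-A(\cdot,\alpha_0)|^2/|\alpha-\alpha_0|^2$ are uniformly bounded and uniformly Lipschitz.
In case (L) they are constant.
In the other cases, the empirical law of $X_{(B)}$ over the blocks containing a window converges to $\pi$ in probability in the bounded Lipschitz metric.
This follows from (A4), \eqref{rich} and Lemma~\ref{approx}(b).
Averaging \eqref{KL} and using (A5), we conclude that, with probability tending to one and uniformly in $\theta$,
\[
|D_n(\theta-\theta_0)|^2\le O_p(1)\,\frac\ell n\sum_B\mathcal K_B(\theta).
\]
Since $\HH_n(\tes)\ge\HH_n(\theta_0)$, \eqref{contrast} and \eqref{eta} yield
\begin{equation}\label{rate}
D_n(\tes-\theta_0)=\tilde O(n^{-1/2}),\qquad\tes-\theta_0=\tilde O(n^{1/2-1/\beta}).
\end{equation}
The last exponent is negative. In particular, $\p_\theta\HH_n(\tes)=0$ with probability tending to one.

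Next we expand this equation.
Write $\dot w_B(\theta)=\dot w(\hat X_B,\theta)$ and $S_B(\theta)=S_B^-(Y_B^-,w_n(\hat X_B,\theta))$, and let
$\hat\Delta_n=n^{-1/2}\sum_B\dot w_B(\theta_0)^\top S_B(\theta_0)$.
The equation reads
\[
0=\sqrt n\hat\Delta_n+\sum_B(\dot w_B(\tes)-\dot w_B(\theta_0))^\top S_B(\theta_0)+\sum_B\dot w_B(\tes)^\top(S_B(\tes)-S_B(\theta_0)).
\]
Apply Lemma~\ref{unif} to $F_B=\p_\theta\dot w(x,\theta)^\top S_B^-(y,w_n(x))$, for which $\bar F_B=0$.
It shows that the first sum is $\tilde O(\sqrt n)|\tes-\theta_0|=o_p(\sqrt n)$.
By Taylor's formula and Lemma~\ref{score}, the second sum equals
\[
\bigg\{\sum_B\dot w_B(\theta_0)^\top\p_wS_B^-(Y_B^-,w_n(\hat X_B))\dot w_B(\theta_0)+O\Big(|\tes-\theta_0|\sum_BN_B^3\Big)\bigg\}D_n(\tes-\theta_0).
\]
The mean of $\p_wS_B^-$ under $q_B^-$ is $-I_B^-$, and the unusable blocks contribute $o_p(1)$ to $\Gamma_{n,\ell}^-$ by \eqref{rich}.
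By Lemma~\ref{unif}, Lemma~\ref{central}(a) and \eqref{rate}, the matrix in braces is thus $-n(\Gamma+o_p(1))$. Hence
\begin{equation}\label{linear}
(\Gamma+o_p(1))\sqrt nD_n(\tes-\theta_0)=\hat\Delta_n+o_p(1).
\end{equation}

It remains to compare $\hat\Delta_n$ with $M_{n,k}$, where $k=k_n$.
The expected proportion of $k$-blocks that are not contained in a usable $\ell$-block tends to zero, by \eqref{rich} and $k/\ell\to0$.
By \eqref{few}, we may delete them from $M_{n,k}$.
By \eqref{V}, Lemma~\ref{approx}(b) and \eqref{bal}, we may also drop the centerings $E_b[V_b]$.
For the same reason, inside block $B$ we may replace both $\hat X_B$ and $X_{(b)}$ by $X_{(B)}$.
Thus $\hat\Delta_n-M_{n,k}=n^{-1/2}\sum_BR_B+o_p(1)$, where
\[
R_B=\dot w(x)^\top\Big\{S_B^-(Y_B^-,w_n(x))-\sum_{b\subset B}S_b^+(Y_b^+,w_n(x))\Big\},\qquad x=X_{(B)}.
\]
For the path $Z^{w_n(x)}$, both terms in braces are centered.
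Both have conditional expectation $\sum_{b\subset B}S_b^-$ given $(Y_b^-)_{b\subset B}$.
So Lemma~\ref{approx}(d) gives $|E_B[R_B]|\lesssim N_B^3\ep_n$ and
\[
E_B[|R_B|^2]\lesssim\tr\Big(I_B^--\sum_{b\subset B}I_b^-\Big)+\sum_{b\subset B}\tr(I_b^+-I_b^-)+N_B^4\ep_n,
\]
where the matrices are evaluated at $C(X_{(B)},\gamma_0)$.
The traces are nonnegative for every design, and there are $\ell/k+O(1)$ blocks $b\subset B$.
By Proposition~\ref{info} and the independence of $X$ and $\Pi$, the right side has expectation $o(\ell)$, uniformly in $B$.
Orthogonality of martingale differences and \eqref{bal} now give $n^{-1/2}\sum_BR_B\TOP0$.
By Lemma~\ref{central}(c), $\hat\Delta_n=\Delta_n+o_p(1)$.
The theorem follows from \eqref{linear} and Theorem~\ref{lamn}. \qed

\subsection{Proofs of Propositions~\ref{design} and \ref{noise}}

\noindent
{\bf Proof of Proposition~\ref{design}.}
In (b) and (c), take $Q$ to be the law of $\Pi$.
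In (a), let $Q$ be the product of the laws of the stationary renewal processes.
Each factor is mixing, because for an absolutely continuous interarrival law with finite mean the forward recurrence time converges in total variation from any delay \cite[Chapter VII]{As}.
So $Q$ is ergodic under the unit shift. Renewal counts have moments of all orders.
If $F$ is an interarrival distribution function, the stationary delay has a density proportional to $1-F$.
This density is positive $F$-almost everywhere, and the later interarrival times have the same law in both versions.
Hence the law of $\Pi$ is absolutely continuous with respect to $Q$. \qed

\medskip\noindent
{\bf Proof of Proposition~\ref{noise}.}
The bounds on $g$ give $|z|^m|\p^m\nu(z)|\lesssim|z|^{-d-\beta}$, and hence the integral condition in (A1).
Let $0<\kappa<1/\beta$.
We have $\nu_t(z)=g(t^{1/\beta}z)\nu_Z(z)$ and $|g(t^{1/\beta}z)-1|\lesssim t^\kappa|z|^{\kappa\beta}$.
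Both $J^t$ and $Z$ are symmetric.
Comparing their generators as in the proof of Lemma~\ref{approx}, we obtain
\[
\dd(t)\lesssim\int(|z|^2\wedge1)|\nu_t-\nu_Z|dz\lesssim t^\kappa\int(|z|^2\wedge1)|z|^{\kappa\beta}\nu_Z(z)dz\lesssim t^\kappa.
\]
This proves (A1), and (A6) follows by taking $\kappa$ close to $1/\beta$.
In case (F), the condition on $h_n=T/n$ holds because $\beta<2$. \qed

\appendix
\section{Some supplementary results}

The following facts are standard. We include proofs for completeness.

\begin{lemma}\label{stable}
The density $\phi$ of $Z_1$ is positive, and $|\p^m\phi(z)|\lesssim(1+|z|)^{-m}\phi(z)$ for all $m$.
\end{lemma}

\begin{proof}
The exponent $\psi$ is homogeneous of degree $\beta$, and ${\rm Re}\,\psi(\zeta)\le-c|\zeta|^\beta$.
So $\phi$ has bounded derivatives of all orders.
Moreover, $\psi$ is the Fourier transform of a distribution that is homogeneous and smooth away from the origin.
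Hence it is itself smooth away from the origin \cite[Theorem 7.1.18]{Ho}.

Let $\zeta^m$ denote a monomial of degree $m$, and let $\chi$ be the cutoff in the proof of Lemma~\ref{smooth}.
The function $\zeta^m\chi$ has a rapidly decreasing Fourier transform.
The function $g=\zeta^m(e^\psi-\chi)$ satisfies $|\p^jg|\lesssim|\zeta|^{m+\beta-j}$ for all $j$.
In a smooth dyadic decomposition of $g$, the piece with $|\zeta|\asymp2^i$ thus has Fourier transform
$O(2^{i(d+m+\beta)}\min\{1,(2^i|z|)^{-j}\})$.
Summing over $i\in\mathbb Z$ with $j>d+m+\beta$ gives $|\p^m\phi(z)|\lesssim(1+|z|)^{-d-\beta-m}$.

For the lower bound, let $Z'$ be $Z_1$ with its jumps of size greater than one removed.
Keeping only the event of exactly one such jump gives $\phi(z)\ge cE[\nu_Z(z-Z');|z-Z'|>1]$.
The right side is lower semicontinuous, and it is positive because $Z'$ has unbounded support.
For large $|z|$ it is at least $c|z|^{-d-\beta}$.
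Thus $\phi(z)\ge c(1+|z|)^{-d-\beta}$.
\end{proof}

\begin{lemma}\label{ineq}
\begin{itemize}
\item[(a)] If $f\in C^2[-1,1]$ is nonnegative, then $\sqrt f$ is Lipschitz on $[-1/2,1/2]$ with constant at most $\|f\|_{C^2}^{1/2}$.
\item[(b)] For every $\delta>0$ there is $K_\delta$ such that $\|f\|_{C^2[-1,1]}\le\delta\|f^{(4)}\|_1+K_\delta\|f\|_1$ for all $f\in W^{4,1}(-1,1)$.
\item[(c)] Suppose that $\|f\|_{W^{M,1}(\R^d)}\le1$, and that $|\int fFdy|\le\delta\|F\|_{C_b^2}$ for all $F\in C_b^\infty$, where $0<\delta\le1$. Then $\|f\|_1\lesssim\delta^{M/(M+2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $K=\|f\|_{C^2}>0$. For $|v|\le1/2$, put $s=-f'(v)/(2K)$.
Then $|s|\le1/2$ and $0\le f(v+s)\le f(v)-3f'(v)^2/(8K)$.
Hence the derivative of $\sqrt{f+\delta}$ is bounded by $\sqrt K$ for every $\delta>0$. Let $\delta\to0$.

(b) This follows from the compactness of the embedding $W^{4,1}(-1,1)\subset C^2[-1,1]$.

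(c) Let $\varphi$ be a Schwartz function with integral one whose moments of orders $1,\dots,M-1$ vanish, and let $\varphi_r=r^{-d}\varphi(\cdot/r)$ for $r\le1$.
Taylor's formula gives $\|f-f*\varphi_r\|_1\lesssim r^M$, and duality gives $\|f*\varphi_r\|_1\lesssim\delta r^{-2}$.
Take $r=\delta^{1/(M+2)}$.
\end{proof}

\end{document}
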